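# The optimal Nemhauser–Trotter theorem for bounded-degree vertex deletion

Claude

*Autonomous unpublished manuscript*

## Abstract

A Nemhauser–Trotter theorem for deletion to maximum degree $d$ selects some vertices, discards others, and bounds the order of the remaining graph in terms of its optimum $k$. We determine the best bound achievable in polynomial time for every fixed $d$, assuming $\mathrm P\ne\mathrm{NP}$. It is

$$\Theta\!\left(\frac{k\ln k}{\ln\ln k}\right)\ \text{ for } d=2,\qquad \Theta\!\left(\frac{k\,e^{\sqrt{2\ln(d-1)\ln k}}}{\sqrt{\ln k}}\right)\ \text{ for } d\ge3,$$

and the known bounds $2k$ and $4k$ for $d=0,1$ have optimal constants. Our upper bounds are unconditional, preserve all minimum solutions, and are achieved in almost linear time. They improve the $O(k^{1+\varepsilon})$ bound of Fellows, Guo, Moser and Niedermeier.

Xiao stated a linear bound for every $d$. For each $d\ge2$ we give a counterexample to the structure theorem behind that result. Our lower bound shows that the linear bound itself is false unless $\mathrm P=\mathrm{NP}$.

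## 1. Introduction

Fix $d\ge0$; implicit constants may depend on $d$. A *deletion set* of a graph $G$ is a vertex set $S$ such that $G-S$ has maximum degree at most $d$. Let $\alpha(G)$ be the minimum size of a deletion set. We write $n$ and $m$ for the numbers of vertices and edges, and $[r]=\{1,\dots,r\}$.

Let $C,I\subseteq V(G)$ be disjoint and put $G'=G-(C\cup I)$. We call $(C,I)$ an *NT pair* if $C\cup S'$ is a minimum deletion set of $G$ for every minimum deletion set $S'$ of $G'$. The pair is *strong* if every minimum deletion set of $G$ arises in this way. For a nondecreasing function $f$, an *NT algorithm with bound $f$* is a polynomial-time algorithm that outputs an NT pair with $|V(G')|\le f(\alpha(G'))$. Such an algorithm gives a kernel with $f(k)$ vertices.

### Previous results

- For $d=0$, Nemhauser and Trotter [7] obtained the bound $2k$.
- Fellows, Guo, Moser and Niedermeier [4] obtained $15k$ for $d=1$. For $d\ge2$ they obtained $O(k^{1+\varepsilon})$ for each fixed $\varepsilon>0$. Their running time is $O(n^4m)$.
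- The main theorem of Xiao [10] states the bound $(d^3+4d^2+5d+3)k$ for all $d$, in time $O(n^{5/2}m)$. That paper is still cited for linear kernels; see for example [5].
- For $d=1$, Xiao and Kou [11] obtained a $5k$-vertex kernel. Kumar and Lokshtanov [6] obtained $4k$ by a reduction of NT type (take $\ell=2$ in their paper).

### New results

For $k\ge16$ define

$$R_2(k)=\frac{\ln k}{\ln\ln k},\qquad R_d(k)=\frac{\exp\sqrt{2\ln(d-1)\ln k}}{\sqrt{\ln k}}\quad(d\ge3),$$

and put $R_d(k)=R_d(16)$ for $k<16$. Each $R_d$ is nondecreasing, unbounded and $k^{o(1)}$. Also $R_d(\lambda k)=O(R_d(k))$ for fixed $\lambda$.

**Theorem 1.** Let $d\ge2$. One can compute a strong NT pair with
$$|V(G')|=O\big(\alpha(G')\,R_d(\alpha(G'))\big).$$
The algorithm takes $O((n+m)\log^2n)$ time plus $O(\log^2 n)$ minimum-cut computations, on networks of size $O(n+m)$ with polynomially bounded integer capacities.

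Such cuts can be found deterministically in almost linear time [1], so the total time is $(n+m)^{1+o(1)}$.

**Theorem 2.** Let $d\ge2$ and $c_d=1/(50(d-1)^3)$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm does the following for all $G$ and all sufficiently large $k$: it outputs a set $U\subseteq V(G)$ with $|U|\le c_d\,kR_d(k)$ that contains a deletion set of size at most $k$ whenever $\alpha(G)\le k$.

In particular, unless $\mathrm P=\mathrm{NP}$, no NT algorithm has a bound $f$ with $f(k)\le\frac12c_d\,kR_d(k)$ for all large $k$.

**Theorem 3.** Let $d\in\{0,1\}$ and $0<\varepsilon<1$. Unless $\mathrm P=\mathrm{NP}$, no NT algorithm has bound $(2d+2-\varepsilon)k$.

The proofs also give an unconditional extremal result.

**Corollary 4.** For $d\ge2$, the union of all minimum deletion sets of $G$ has $O(\alpha(G)R_d(\alpha(G)))$ vertices. This order is attained by graphs with arbitrarily large $\alpha(G)$.

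### Relation to the claimed linear bounds

The bound in Theorem 1 is larger than the one stated in [10]. For $d\ge2$, however, the proof in [10] is incorrect (Section 2), and by Theorem 2 its statement cannot hold unless $\mathrm P=\mathrm{NP}$. The bound to improve is therefore that of [4], and Theorem 1 improves it to the optimum.

Linear kernels have also been reported for $d=2$ [3] and for star packing and covering [2]. I have not checked those proofs. Theorem 2 applies to every reduction of NT type, whatever its rules. It does not apply to kernels that rewrite the graph, and this paper does not decide whether those can have linear order.

Sheng and Xiao [9] recently gave a randomized kernel with $O(k\log^3k)$ elements for Hitting Set with bounded set size. Applied to our problem, it returns a hypergraph, rather than a graph or an NT pair.

## 2. A counterexample to the structure theorem of [10]

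A *$d$-bounded decomposition* [10] is a partition $(I,C,T,J)$ of $V(G)$ such that:

1. every vertex of $I\cup T$ has degree at most $d$ in $G-C$;
2. there is no edge between $I$ and $J$;
3. the vertices of $C$ are the centres of disjoint stars, each with $d+1$ leaves in $I$.

Theorem 4 of [10] (we use the arXiv numbering) implies that every graph with $n>(d^3+4d^2+5d+3)\alpha(G)$ has such a decomposition with $I\neq\emptyset$.

**Proposition 5.** For $d\ge2$ and $t\ge d+2$, there is a graph with $n>t^2$ and $\alpha\le3t$ in which every $d$-bounded decomposition has $I=\emptyset$.

*Proof.* Take $t$ disjoint paths $y_{0,j}y_{1,j}\cdots y_{t,j}$, for $j\in[t]$. For each $i\in[t]$, add a vertex $x_i$ adjacent to $y_{i,1},\dots,y_{i,t}$. Extend each $y_{0,j}$ to its own clique $K_j$ on $d+3$ vertices. Attach leaves to each $y_{i,j}$ with $i\ge1$ until its degree is $d+1$. Deleting all $x_i$, all $y_{0,j}$, and one more vertex of each $K_j$ shows that $\alpha\le3t$.

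Consider a decomposition. By conditions 1 and 2,

$$\text{every vertex of }N[I]\setminus C\text{ has degree at most }d\text{ in }G-C.\tag{$*$}$$

If $K_j$ meets $I$, then two vertices of $K_j$ lie in $C$. Their stars would need $2d+4$ vertices inside $K_j\cup\{y_{1,j}\}$, which has only $d+4$. So $K_j$ misses $I$, and by condition 3 it also misses $C$. The attached leaves are not in $C$ either.

Suppose $y_{i,j}\in C$ with $i\ge1$. Its star uses all its neighbours, so $x_i\in I$ and no other $y_{i,j'}$ lies in $C$. Then $x_i$ has degree $t-1>d$ in $G-C$, contradicting $(*)$. Hence $C\subseteq\{x_1,\dots,x_t\}$.

If $C\ne\emptyset$, take the least $i$ with $x_i\in C$. Some $y_{i,j}$ lies in $I$. Its neighbour $y_{i-1,j}$ has degree greater than $d$ in $G-C$, contradicting $(*)$. So $C=\emptyset$. Every vertex is equal or adjacent to a vertex of degree greater than $d$, so $(*)$ gives $I=\emptyset$. ∎

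The faulty step in [10] is the inclusion $N_{I'}(B)\subseteq N(Y_i)$ in the proof of its Lemma 9. A vertex removed from $I'$ earlier as a "bad" vertex can also acquire degree greater than $d$ when one of its neighbours leaves $C'$. The count omits these vertices.

## 3. The upper bound

As in [4], we grow a poorly expanding part of an approximate solution and keep the vertices near it. The new ingredient is a system of doubling prices, which controls both correctness and size.

Let $d\ge2$ and let $X$ be a nonempty deletion set of $G$. Put $Y=V(G)\setminus X$ and $H=G[Y]$, so $H$ has maximum degree at most $d$. For $Q\subseteq X$ define

$$\Gamma(Q)=N_G(Q)\cap Y,\qquad Z(Q)=N_H[\Gamma(Q)].$$

**Lemma 6.** Let $Q\subseteq X$.

(a) If $S'$ is a deletion set of $G[Q\cup Z(Q)]$, then $S'\cup(X\setminus Q)$ is a deletion set of $G$.

(b) If $S$ is a minimum deletion set of $G$ and $A=X\setminus S$, then $|(S\cap Y)\setminus Z(Q)|\le|A\setminus Q|$.

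*Proof.* (a) A surviving vertex of $Q\cup\Gamma(Q)$ has all its surviving neighbours in $Q\cup Z(Q)$, so it has at most $d$ of them. Any other surviving vertex lies in $Y$ and has no surviving neighbour in $X$.

(b) Apply (a) to $S'=S\cap(Q\cup Z(Q))$. The resulting deletion set is obtained from $S$ by removing $(S\cap Y)\setminus Z(Q)$ and adding $A\setminus Q$. It is no smaller than $S$. ∎

### 3.1 The procedure

For a function $p$ on vertices, write $p(B)=\sum_{v\in B}p(v)$. Fix an integer $\ell\ge0$ and put $q=d+4$. Start with $Q_{-1}=\emptyset$ and prices $p_0(y)=1$ for $y\in Y$. For $i=0,\dots,\ell$:

1. Choose $Q_i$ to minimize $p_i(\Gamma(Q))-q2^i|Q|$ over all $Q$ with $Q_{i-1}\subseteq Q\subseteq X$.
2. Set $p_{i+1}(y)=p_i(y)$ if $y\in Z(Q_i)$, and $p_{i+1}(y)=2p_i(y)$ otherwise.

Output $C=X\setminus Q_\ell$ and $I=Y\setminus Z(Q_\ell)$. Thus $G'=G[Q_\ell\cup Z(Q_\ell)]$.

Step 1 is one minimum cut. Join the source to each $x\in X\setminus Q_{i-1}$ with capacity $q2^i$. Join each $y\in Y\setminus\Gamma(Q_{i-1})$ to the sink with capacity $p_i(y)$. Direct the edges of $G$ between these two sets from $X$ to $Y$, with capacity exceeding the total source capacity. The $X$-vertices on the source side of a minimum cut form $Q_i\setminus Q_{i-1}$.

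Comparing $Q_i$ with $Q_{i-1}$, and with $Q_i\cup B$, gives

$$p_i\big(\Gamma(Q_i)\setminus\Gamma(Q_{i-1})\big)\le q2^i\,|Q_i\setminus Q_{i-1}|,\tag{1}$$

$$p_i\big(\Gamma(B)\setminus\Gamma(Q_i)\big)\ge q2^i\,|B|\qquad\text{for all }B\subseteq X\setminus Q_i.\tag{2}$$

For $x\in X$, let $j(x)$ be the first $i$ with $x\in Q_i$. For $y\in Y$, let $j(y)$ be the first $i$ with $y\in Z(Q_i)$. In both cases the value is $\ell+1$ if there is no such $i$. Put $p(v)=2^{j(v)}$. For $y\in Y$ we then have $p_i(y)=\min\{2^i,p(y)\}$.

### 3.2 Correctness

**Lemma 7.** Every minimum deletion set $S$ of $G$ satisfies $|C\setminus S|\le|X|/2^{\ell+1}$.

*Proof.* Put $A=X\setminus S$ and $A_i=\{x\in A:j(x)=i\}$, so that $A_{\ell+1}=C\setminus S$. For $-1\le i\le\ell$, Lemma 6(b) gives

$$|\{y\in S\cap Y:j(y)>i\}|\le|\{x\in A:j(x)>i\}|.$$

Add these inequalities with weight $1$ for $i=-1$ and weight $2^i$ for $i\ge0$. Since $2^j=1+\sum_{0\le i<j}2^i$, we obtain

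$$p(S\cap Y)\le p(A).\tag{3}$$

For $0\le i\le\ell$, let $E_i=\Gamma(A_{i+1})\setminus\Gamma(Q_i)$. These sets are pairwise disjoint, because $E_i\subseteq\Gamma(Q_{i+1})$ for $i<\ell$. Every vertex of $A$ has at most $d$ neighbours outside $S$, so $|E_i\setminus S|\le d|A_{i+1}|$. Using (2) and $p_i\le2^i$,

$$p(S\cap E_i)\ge p_i(S\cap E_i)\ge(q-d)2^i|A_{i+1}|=2p(A_{i+1}).$$

Summing over $i$ and applying (3) gives

$$2p(A\setminus A_0)\le p(A)=|A_0|+p(A\setminus A_0).$$

Hence $2^{\ell+1}|A_{\ell+1}|\le p(A\setminus A_0)\le|A_0|\le|X|$. ∎

### 3.3 Size

**Lemma 8.** $|V(G')|=O(|X|\,R_d(2^\ell))$.

*Proof.* Write $\Gamma=\Gamma(Q_\ell)$, $Z=Z(Q_\ell)$ and $\Lambda=\max\{16,2^\ell\}$. It suffices to bound $|Z|$.

For $y\in\Gamma$, let $u(y)$ be the first $i$ with $y\in\Gamma(Q_i)$. Then $j(y)\le u(y)$. Define the *cost*

$$c(y)=2^{j(y)-u(y)}=p_{u(y)}(y)/2^{u(y)}\in(0,1].$$

Dividing (1) by $2^i$ and summing over $i$ gives

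$$c(\Gamma)\le q|X|.\tag{4}$$

If $j(y)=u(y)$, call $y$ a *root*; its cost is $1$. Otherwise $y$ has an $H$-neighbour $y'\in\Gamma(Q_{j(y)})$, and the minimality of $j(y)$ forces $u(y')=j(y)$. Choose one such $y'$ as the parent of $y$. Since $u(y')<u(y)$, this defines a rooted forest on $\Gamma$ that is a subgraph of $H$.

Along the path from $y$ to its root $\rho$, the product of the costs telescopes to $2^{u(\rho)-u(y)}$. Therefore

$$\text{the costs on any path to a root have product at least }1/\Lambda.\tag{5}$$

*Case $d=2$.* Each tree is the union of at most two root-to-leaf paths. Suppose such a path has $s$ vertices and total cost $\gamma$. Then $\gamma\ge1$, because the path contains a root. Also $\gamma\ge s\Lambda^{-1/s}$, by (5) and the AM–GM inequality. So for every $t>0$,

$$s/\gamma\le\min\{s,\Lambda^{1/s}\}\le\max\{t,\Lambda^{1/t}\}.$$

Take $t=2R_2(\Lambda)$, for which $\Lambda^{1/t}=\sqrt{\ln\Lambda}\le t$. Summing over the paths and using (4) gives $|\Gamma|\le2tq|X|$. Finally, $|Z|\le3|\Gamma|$.

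*Case $d\ge3$.* Put $b=d-1\ge2$. Add dummy leaves to the forest so that every root has exactly $b+1$ children and every other vertex of $\Gamma$ has exactly $b$. Let $N$ be the number of dummies.

A tree with $s$ original vertices receives $(b-1)s+2\ge s$ dummies. Each vertex of $\Gamma$ has at least as many dummy children as it has $H$-neighbours outside $\Gamma$. Hence $|Z|\le2N$.

For a dummy $v$, let $c_1,\dots,c_s$ be the costs of its ancestors, listed from its parent to the root. Put

$$\phi(v)=\sum_{i=1}^s c_ib^{-i}.$$

For $y\in\Gamma$, consider the sum of $b^{-\operatorname{dist}(y,v)}$ over the dummies $v$ below $y$. It equals $1$ if $y$ is not a root (Kraft's equality, immediate by induction). It equals $(b+1)/b\le3/2$ if $y$ is a root. By (4),

$$\sum_v\phi(v)\le\tfrac32q|X|.\tag{6}$$

To bound $\phi(v)$ from below, set $c_i=1$ for $i>s$. Since $c_s=1$, we have $\sum_{i>s}b^{-i}\le b^{-s}\le\phi(v)$. For every integer $t\ge1$, (5) and AM–GM now give

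$$2\phi(v)\ge\sum_{i=1}^tc_ib^{-i}\ge t\,\Lambda^{-1/t}\,b^{-(t+1)/2}.$$

Together with (6), this yields

$$|Z|\le2N\le6q|X|\,\frac{\Lambda^{1/t}\,b^{(t+1)/2}}{t}.$$

Take $\tau=\sqrt{2\log_b\Lambda}$ and $t=\lceil\tau\rceil$. The fraction is at most $b^{\tau+1}/\tau$. This is $O(R_d(\Lambda))$, because $b^\tau=\exp\sqrt{2\ln b\ln\Lambda}$. ∎

### 3.4 Proof of Theorem 1

Greedily find a maximal family of disjoint stars with $d+1$ leaves, and let $X$ be its vertex set. This takes linear time. The set $X$ is a deletion set, and $|X|\le(d+2)\alpha(G)$. If $X=\emptyset$, put all vertices into $I$ and stop.

Otherwise run the procedure with $\ell=\lfloor\log_2|X|\rfloor$. Let $S$ be any minimum deletion set. Lemma 7 gives $C\subseteq S$. Lemma 6(b) with $Q=Q_\ell$ then gives $S\cap I=\emptyset$. So $S\setminus C$ is a deletion set of $G'$. Conversely, by Lemma 6(a), adding $C$ to any deletion set of $G'$ gives a deletion set of $G$. Hence $\alpha(G)=|C|+\alpha(G')$, and $(C,I)$ is a strong NT pair.

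Now compute a set $X'$ for $G'$ in the same greedy way. If $|X'|<|X|/2$, repeat with $(G',X')$. Strong NT pairs compose by taking unions. There are $O(\log n)$ rounds, each using $O(\log n)$ cuts.

When we stop, either $G'$ is empty or $|X|\le2|X'|\le2(d+2)\alpha(G')$. Lemma 8 then gives the stated bound. ∎

**Remark.** Linear size is possible if a small loss is allowed. For $0<\varepsilon<1$, run the procedure once with $\ell=\lceil\log_2((d+2)/\varepsilon)\rceil$. Lemma 8 gives $|V(G')|=O(R_d(1/\varepsilon)\,\alpha(G))$, and solutions lift by Lemma 6(a). For a minimum deletion set $S$, Lemma 7 gives $|C|+\alpha(G')\le|S|+|C\setminus S|\le(1+\varepsilon)\alpha(G)$.

## 4. Tools for the lower bounds

We use the classical method of pruning a list of partial solutions, as in Selman's work on P-selective sets [8].

Take a 3-CNF formula with $\mu$ clauses. Let $F$ be the usual graph with a triangle $F_i$ of literal occurrences for each clause, and with edges between contradictory occurrences. The formula is satisfiable if and only if $F$ has an independent set of size $\mu$.

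An *$r$-prefix* consists of one vertex from each of $F_1,\dots,F_r$. It is *good* if it extends to an independent set of size $\mu$. To *prune* a list of $r$-prefixes is to discard at least one entry, in such a way that a good entry remains if there was one.

**Lemma 9.** Let $M=M(\mu)\ge2$ be polynomially bounded and computable in time polynomial in $\mu$. If lists of $M$ prefixes of equal length can be pruned in polynomial time, then $\mathrm P=\mathrm{NP}$.

*Proof.* Start with the empty prefix. For $r=1,\dots,\mu$, replace each entry by its three extensions. Then prune sublists of length $M$ until fewer than $M$ entries remain. If the formula is satisfiable, a good entry always remains. At the end, test each entry for independence. ∎

Given a list $(P_\sigma)_{\sigma\in\Omega}$ of $r$-prefixes, form $F^+$ from $F$ as follows. Add a clique $\{v_\sigma:\sigma\in\Omega\}$, and join $v_\sigma$ to $(F_1\cup\dots\cup F_r)\setminus P_\sigma$. The following is immediate.

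**Fact A.** Independent sets of $F^+$ have size at most $\mu+1$, and each one of that size contains some $v_\sigma$. There is one of that size containing $v_\sigma$ if and only if $P_\sigma$ is good.

Next, suppose $\Phi$ is an induced subgraph of $G$ and each vertex of $\Phi$ has $d$ private leaves outside $\Phi$. For a deletion set $S$, let $J(S)$ be the set of $v\in V(\Phi)$ such that $S$ contains neither $v$ nor any of these leaves of $v$. Such a vertex already has $d$ surviving neighbours, which gives the following.

**Fact B.** All other neighbours of a vertex of $J(S)$ lie in $S$. In particular, $J(S)$ is independent. Moreover, $S$ contains at least $|V(\Phi)|-|J(S)|$ vertices among $\Phi$ and its leaves.

## 5. The lower bound for $d\ge2$

We first build a gadget with many alternative solutions whose union is much larger than any one of them. We then tie each alternative to a prefix.

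### 5.1 The gadget

Put $b=d-1\ge1$, and let $t$ be sufficiently large in terms of $d$. Define

$$D_i=tb^i\ \ (0\le i\le t),\qquad D_{t+1}=tD_t,\qquad g=\sum_{i=1}^tb^i,$$

$$\Omega=[D_1]\times\dots\times[D_{t+1}],\qquad M=|\Omega|=t^{t+2}\,b^{t(t+3)/2}.$$

For $a\in\Omega$, let $a[i\leftarrow s]$ denote $a$ with coordinate $i$ replaced by $s$. The gadget $L$ consists of a forest and a set of hubs.

**The forest.** For $0\le i\le t$, level $i$ has vertices $y_i(a,s)$ with $a\in\Omega$ and $s\in[D_i]$. For $i\ge1$, join $y_i(a,s)$ to its parent

$$\pi(y_i(a,s))=y_{i-1}\big(a[i\leftarrow s],\ \lceil a_i/b\rceil\big).$$

Every vertex at a level less than $t$ has exactly $b$ children. Attach one leaf to each level-$0$ vertex and $d-1$ leaves to each level-$t$ vertex. Each $y_i(a,s)$ now has degree $d$.

**The hubs.** For $1\le i\le t$ and $a\in\Omega$, add a hub $x_i(a)$ adjacent to all the vertices $y_i(a,s)$. Give each $y_0(a,s)$ its own adjacent hub $x_0(a,s)$. Each $y=y_i(a,s)$ thus has a unique hub $x(y)$, and has degree $d+1$.

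Attach $d$ leaves to each level-$t$ hub and $d-1$ leaves to every other hub. Finally, join two hubs whenever their last coordinates $a_{t+1}$ differ.

Let $X$ be the set of hubs, so $|X|=2tM$. Each value of the last coordinate is shared by $h=|X|/D_{t+1}\ge2d$ hubs. We claim that

$$\text{every deletion set of }L\text{ omits at most }h\text{ hubs.}\tag{7}$$

This is clear if all omitted hubs have the same last coordinate. Otherwise take two with different last coordinates. Every omitted hub is adjacent to one of these two, so at most $2d$ hubs are omitted.

**The alternative solutions.** Fix $\sigma\in\Omega$, and put $e_i=\lceil\sigma_{i+1}/b\rceil\in[D_i]$ for $0\le i<t$. For $0\le i\le t$, let $\Omega_i^\sigma$ be the set of $a\in\Omega$ such that

$$a_j=\sigma_j\ \text{ for } j\le i\text{ and for }j=t+1,\qquad a_j\ne e_j\ \text{ for } i<j<t.$$

In particular $\Omega^\sigma_t=\{\sigma\}$. Define

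$$A_\sigma=\{x_i(a):1\le i\le t,\ a\in\Omega_i^\sigma\}\cup\{x_0(a,e_0):a\in\Omega_0^\sigma\},$$

$$W_\sigma=\{y_i(a,s):1\le i\le t,\ a\in\Omega_i^\sigma,\ \text{and }s\ne e_i\text{ if }i<t\}.$$

**Lemma 10.** The set $S_\sigma=(X\setminus A_\sigma)\cup W_\sigma$ has size $|X|-1$. It is the unique smallest deletion set of $L$ among those containing $X\setminus A_\sigma$.

*Proof.* The map $y_i(a,s)\mapsto a[i\leftarrow s]$ is a bijection from the level-$i$ part of $W_\sigma$ onto $\Omega^\sigma_{i-1}$. The parent of such a vertex is $y_{i-1}(a[i\leftarrow s],e_{i-1})$. This gives two facts.

(i) The map $y\mapsto x(\pi(y))$ is a bijection from $W_\sigma$ onto $A_\sigma\setminus\{x_t(\sigma)\}$.

(ii) $W_\sigma$ consists of the forest neighbours of $x_t(\sigma)$ together with, for each $y\in W_\sigma$, the forest neighbours of $x(\pi(y))$ other than $\pi(y)$.

By (i), $|S_\sigma|=|X|-1$.

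*Feasibility.* The hubs in $A_\sigma$ share their last coordinate, so they are pairwise nonadjacent. By (ii), the hub $x_t(\sigma)$ keeps only its $d$ leaves. A hub $x(\pi(y))$ with $y\in W_\sigma$ keeps only $\pi(y)$ and its $d-1$ leaves. A surviving vertex $y_i(a,s)$ either loses its hub, or equals $\pi(y)$ for some $y\in W_\sigma$ and loses the child $y$. So $S_\sigma$ is a deletion set.

*Minimality.* The level-$0$ ancestor of $y_i(a,s)\in W_\sigma$ is $y_0(a^*,e_0)$, where

$$a^*=(e_1,\dots,e_{i-1},\,s,\,a_{i+1},\dots,a_{t+1}).$$

From $a^*$ we recover $i$ as the least $j\in[t-1]$ with $a^*_j\ne e_j$, or as $t$ if there is none. We then recover $s$ and $a$. So distinct members of $W_\sigma$ lie in distinct trees of the forest.

Together with (i), this shows that the sets $T_y=N[\pi(y)]$, for $y\in W_\sigma$, are pairwise disjoint and avoid $X\setminus A_\sigma$. Every deletion set meets every $T_y$, since $\pi(y)$ has degree $d+1$. So every deletion set $S\supseteq X\setminus A_\sigma$ has $|S|\ge|S_\sigma|$.

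*Uniqueness.* If equality holds, $S$ consists of $X\setminus A_\sigma$ and exactly one vertex of each $T_y$. It therefore contains neither $x_t(\sigma)$ nor any leaf of a hub. Hence it contains all forest neighbours of $x_t(\sigma)$.

Suppose $y\in W_\sigma\cap S$. Then $y$ is the only vertex of $S$ in $T_y$, so both $\pi(y)$ and its hub survive. Counting its $d-1$ leaves, that hub already has $d$ surviving neighbours. Its other forest neighbours must lie in $S$. By (ii) and downward induction on the level, $W_\sigma\subseteq S$. ∎

**Lemma 11.** $\big|\bigcup_{\sigma\in\Omega}W_\sigma\big|\ge tgM/3$.

*Proof.* Fix a level $i\in[t]$. The number of level-$i$ vertices in each $W_\sigma$ is

$$D_t\prod_{j=i}^{t-1}(D_j-1)\ \ge\ (1-1/t)^{t-1}\prod_{j=i}^tD_j\ \ge\ \frac13\prod_{j=i}^tD_j.$$

The condition $y_i(a,s)\in W_\sigma$ determines $\sigma_1,\dots,\sigma_i$ and $\sigma_{t+1}$. So each level-$i$ vertex lies in at most $\prod_{j=i+1}^tD_j$ of the sets. By double counting, the union has at least $MD_i/3$ vertices at level $i$. Sum over $i$. ∎

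### 5.2 Tying the gadget to a list

Assume $M\ge3\mu$, and let $(P_\sigma)_{\sigma\in\Omega}$ be a list of $r$-prefixes.

For a fixed hub $x$, the statement $x\in A_\sigma$ is a conjunction of conditions, each involving a single coordinate of $\sigma$. So there are sets $O_j(x)\subseteq[D_j]$, read off from the definition, such that

$$x\in A_\sigma\iff\sigma_j\in O_j(x)\text{ for all }j\in[t+1].\tag{8}$$

Build $\Phi$ from $F^+$ by adding an independent set $B_{j,s}$ of size $h$ for each $j\in[t+1]$ and $s\in[D_j]$. Join $B_{j,s}$ completely to each $B_{j,s'}$ with $s'\ne s$, and to each $v_\sigma$ with $\sigma_j\ne s$.

Build $G$ from the disjoint union of $L$ and $\Phi$. Attach $d$ private leaves to each vertex of $\Phi$. Join $B_{j,s}$ completely to each hub $x$ with $s\notin O_j(x)$. Put

$$\beta=(t+1)h+\mu+1,\qquad k=|V(\Phi)|-\beta+|X|-1.$$

Since $\beta\le|V(\Phi)|\le2hD_{t+1}+M+3\mu\le4tM+2M$, we have

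$$tM\le k\le8tM.\tag{9}$$

**Lemma 12.**

(a) If $P_\sigma$ is good, then $G$ has a deletion set of size $k$ containing $W_\sigma$.

(b) Every deletion set $S$ of $G$ with $|S|\le k$ has size exactly $k$ and contains $W_\sigma$ for some $\sigma$ with $P_\sigma$ good.

*Proof.* (a) Take an independent set of $F^+$ of size $\mu+1$ containing $v_\sigma$, and add all the sets $B_{j,\sigma_j}$. The result is an independent set $J$ of $\Phi$ of size $\beta$. By (8), it has no neighbour in $A_\sigma$. So $(V(\Phi)\setminus J)\cup S_\sigma$ is a deletion set of size $k$.

(b) Let $J=J(S)$. This independent set has at most $\mu+1$ vertices in $F^+$, and for each $j$ it meets at most one set $B_{j,s}$. In particular $|J|\le\beta$. By Fact B and (7),

$$k\ge|S|\ge|V(\Phi)|-|J|+|X|-h,$$

so $|J|>\beta-h$. Hence for every $j$, the set $J$ meets exactly one set $B_{j,\sigma_j}$. This defines $\sigma\in\Omega$.

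By Fact B and (8), $S$ contains $X\setminus A_\sigma$. Lemma 10 gives $|S\cap V(L)|\ge|X|-1$. Thus

$$k\ge|S|\ge|V(\Phi)|-|J|+|S\cap V(L)|\ge|V(\Phi)|-\beta+|X|-1=k,$$

and equality holds throughout. By Lemma 10, $S\cap V(L)=S_\sigma\supseteq W_\sigma$.

Also $|J|=\beta$, so $J$ has $\mu+1$ vertices in $F^+$. By Fact A, $J$ contains some $v_{\sigma'}$ with $P_{\sigma'}$ good. Since $J$ is independent and meets every $B_{j,\sigma_j}$, we have $\sigma'=\sigma$. ∎

### 5.3 Proofs of Theorem 2 and Corollary 4

We first check that $R_d(k)\le2b^3g$ for large $t$.

For $d=2$ we have $b=1$ and $g=t$. By (9), $\ln k=(1+o(1))\,t\ln t$, so $R_2(k)=(1+o(1))\,t$.

For $d\ge3$, put $\lambda=\log_bt$. By (9),

$$2\log_bk\le6+2(t+3)\lambda+t^2+3t\le(t+\lambda+3)^2,\qquad \ln k\ge t^2/4.$$

Therefore

$$R_d(k)=\frac{b^{\sqrt{2\log_bk}}}{\sqrt{\ln k}}\le\frac{t\,b^{t+3}}{t/2}\le2b^3g.$$

In both cases, (9) and Lemma 11 give

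$$c_d\,kR_d(k)\le\tfrac{16}{50}\,tgM<\Big|\bigcup_{\sigma\in\Omega}W_\sigma\Big|.\tag{10}$$

*Proof of Theorem 2.* Suppose the algorithm exists. Given a formula with $\mu$ clauses, take the least $t$ above a suitable constant for which $M\ge3\mu$. As a function of $t$, we have $M(t)\le M(t-1)^2$ for large $t$. So $M=O(\mu^2)$, and $G$ can be built in polynomial time.

Given a list of $M$ prefixes, build $(G,k)$ and compute $U$. Discard every $P_\sigma$ with $W_\sigma\not\subseteq U$. By (10), at least one entry is discarded.

If the list has a good entry, then $\alpha(G)\le k$ by Lemma 12(a). So $U$ contains a deletion set of size at most $k$, and a good entry remains by Lemma 12(b). Lemma 9 now gives $\mathrm P=\mathrm{NP}$.

For the last assertion, run the NT algorithm and take $U=V(G)\setminus I$. This set contains a minimum deletion set. If $\alpha(G)\le k$ and $k$ is large, then $|U|\le k+f(k)\le c_d\,kR_d(k)$. If $U$ is larger than $c_d\,kR_d(k)$, output $\emptyset$ instead. This is an algorithm of the kind just excluded. ∎

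*Proof of Corollary 4.* For the strong pair of Theorem 1, every minimum deletion set lies in $C\cup V(G')$. This gives the upper bound.

For the lower bound, take a formula with one clause and let every $P_\sigma$ be the empty prefix. By Lemma 12, $\alpha(G)=k$ and every $W_\sigma$ lies in a minimum deletion set. Apply (10). ∎

## 6. The lower bound for $d\le1$

*Proof of Theorem 3.* Suppose there is an NT algorithm with bound $(2d+2-\varepsilon)k$. By Lemma 9, it suffices to prune a list $P_1,P_2,P_3$. Choose $\kappa=O(\mu/\varepsilon)$ such that

$$(2d+2-\varepsilon)(\kappa+3\mu+3)<(2d+2)\kappa.$$

Build $\Phi$ from $F^+$ by adding $\kappa$ disjoint edges $u_iu_i'$, joining every $u_i$ to $v_1$ and every $u_i'$ to $v_2$. Build $G$ by attaching $d$ leaves to each vertex of $\Phi$. The $i$-th *block* consists of $u_i$, $u'_i$ and their leaves; it has $2d+2$ vertices.

Deleting $F^+$ and all $u_i$ shows that $\alpha(G)\le\kappa+3\mu+3$. By the choice of $\kappa$, the algorithm returns a pair $(C,I)$ such that $C\cup I$ meets some block. Write $u,u'$ for the two vertices of $\Phi$ in that block.

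For the analysis, assume that some entry is good. Then the largest independent sets of $\Phi$ have size $\mu+1+\kappa$, and their complements in $V(\Phi)$ are deletion sets of $G$. Let $S'$ be a minimum deletion set of $G'$, and put $S=C\cup S'$. Since $S$ is minimum, Fact B gives $|J(S)|=\mu+1+\kappa$. So $J(S)$ contains one of $u,u'$, and it contains some $v_\sigma$ with $P_\sigma$ good.

In each case below, we find from $(C,I)$ alone an index different from $\sigma$, and we discard that entry.

1. *$C$ meets the block.* If $C$ contains $u$ or its leaf, then $u'\in J(S)$, so $\sigma\ne2$. Symmetrically, if $C$ contains $u'$ or its leaf, then $\sigma\ne1$.

2. *$I$ contains $u$ or $u'$.* If $u\in I$, then $u\notin S$, so $\sigma\ne1$ by Fact B. Symmetrically, if $u'\in I$, then $\sigma\ne2$.

3. *Neither case applies.* Then $d=1$, both $u$ and $u'$ lie in $G'$, and $I$ contains a leaf $z$ of the block. Let $z'$ be the other leaf. We claim that $\sigma\ne3$.

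   Otherwise $v_1,v_2\in S$ by Fact B. The block is a path on four vertices and misses $C$, so $S'$ meets it. Replace the part of $S'$ in the block by $\{z'\}\setminus I$. In $G'$, this leaves $uu'$ as an isolated edge, so the new set is again a minimum deletion set of $G'$. But its union with $C$ misses the three-vertex path of $G$ on $z,u,u'$. This contradicts the definition of an NT pair.

So lists of three prefixes can be pruned in polynomial time, and $\mathrm P=\mathrm{NP}$. ∎
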